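\documentclass[10pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}

\theoremstyle{plain}
\newtheorem*{prop}{Proposition}
\newtheorem*{propone}{Proposition 1}
\newtheorem*{proptwo}{Proposition 2}
\newtheorem*{propthree}{Proposition 3}
\newtheorem*{lem}{Lemma}

\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gsc}{\hat G_{\rm SC}}
\newcommand{\Da}{\Delta_{\rm a}}
\newcommand{\dens}{\overline{\rm dens}}
\newcommand{\HH}{{\rm H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}

\title[Endoscopic data: densities and the local-global principle]
{Endoscopic data of a connected reductive group: optimal densities and the obstruction to the local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

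\begin{document}

\begin{abstract}
Lemaire and Waldspurger proved that an ordinary endoscopic datum over a global field is determined by almost all of its localizations. We show that a set of places of density greater than $3/4$ is enough when the simple factors of the group are absolutely simple. This constant is optimal. We give a version for all reductive groups, and the exact threshold for each simply connected absolutely almost simple group. The same thresholds hold for the coarser equivalence of Langlands and Shelstad. In twisted endoscopy, for any reductive group and any non-empty set of places, we identify each fibre of the localization map with an explicit abelian group. This gives a necessary and sufficient condition for the local-global principle.
\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $G$ is a connected reductive group over a global field $F$ of any characteristic, $\tilde G$ is a twisted space under $G$, and $\theta$ is the corresponding automorphism of the dual group $\hat G$. Ordinary endoscopy is the case $\theta=1$. We consider the endoscopic data $\bG'=(G',\cG',\tilde s)$ of $(G,\tilde G,\ba)$, where $\ba\in \HH^1(W_F,Z(\hat G))/\ker^1(W_F,Z(\hat G))$, cf.\ \ref{result1}. If $V$ is a non-empty set of places of $F$, we call two data \emph{$V$-equivalent} when their localizations are equivalent at every $v\in V$. The question is whether they are then equivalent.

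Lemaire and Waldspurger \cite[Proposition 1]{LW} proved that they are when $\theta=1$ and $V$ contains almost all places, and remarked that it is enough for $V$ to be analytically dense. Waldspurger \cite{W} then studied the twisted case over a number field. He showed by an example that the statement can fail. He proved it when $G$ is semisimple and either simply connected or absolutely almost simple, for data that are ``$s$-unitary'' (for instance elliptic), and expected this last restriction to be unnecessary.

Write $\dens(V)$ for the upper Dirichlet density of $V$. Let $I$ be the set of orbits of $\theta$ on the simple factors of $\hat G$, and let $d\geq 1$ be the largest size of an orbit of the Galois group $\Gamma_F$ on $I$. Thus $d=1$ if, for example, the simple factors of the adjoint group of $G$ are absolutely simple. Our first result is:

\begin{propone}
Suppose that $\theta=1$, or that $G$ is semisimple and simply connected. If
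$$\dens(V)>1-\frac1{4d},$$
then $V$-equivalent endoscopic data of $(G,\tilde G,\ba)$ are equivalent. For every $d\in\{1,2,4,8,\ldots\}$ the constant is optimal, even for $\theta=1$ and elliptic data.
\end{propone}

We prove a finer statement in \ref{result2}. It gives the exact threshold for every twisted space under a simply connected group with $d=1$. For $\theta=1$ and $G$ simply connected and absolutely almost simple, a single place suffices in types $\mathsf E_8$, $\mathsf F_4$, $\mathsf G_2$, and the other thresholds are as follows. Here $p(m)$ is the least prime factor of $m$, and $n'=n/\gcd(n,2)$.
$$
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c|c|c}
{}^1\mathsf A_{n-1}&{}^2\mathsf A_{n-1}&\mathsf B_n,\mathsf C_n,{}^1\mathsf D_n,\mathsf E_7&{}^2\mathsf D_n,{}^3\mathsf D_4&{}^6\mathsf D_4&{}^1\mathsf E_6&{}^2\mathsf E_6\\ \hline
\frac1{p(n)}&\frac12+\frac1{2p(n')}&\frac12&\frac34&\frac58&\frac13&\frac23
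\end{array}
$$

We next remove all hypotheses on $G$, $\theta$ and $V$. Let $C$ be the centre of the simply connected cover of the derived group of $\hat G$. In \ref{result1} we define a finite family of \emph{admissible} subgroups $D\subset C$. To each we attach a diagonalizable Galois module $B_D$ and a subgroup $\cK_V(D)\subset\HH^1(W_F,B_D)$ of classes trivial on $V$. These depend only on $V$ and on the based root datum with its automorphisms. Let $E/F$ be the Galois extension cut out by the action of $\Gamma_F$ on $\hat G$.

\begin{proptwo}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=24pt]
\item Each endoscopic datum $\bG'$ determines an admissible subgroup $D$, and the equivalence classes of data $V$-equivalent to $\bG'$ are in bijection with $\cK_V(D)$.
\item $V$-equivalence implies equivalence for every $\ba$ if and only if $\cK_V(D)=0$ for every admissible $D$.
\item Suppose $\dens(V)=1$. Then the groups $\cK_V(D)$ are finite. They vanish if $G$ is simply connected, if $G$ is adjoint, or if the Sylow subgroups of ${\rm Gal}(E/F)$ are cyclic.
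\item Let $E/F$ be any finite Galois extension whose group has a non-cyclic Sylow subgroup. Then some twisted space under a semisimple group split by $E$ has two inequivalent elliptic data that are equivalent almost everywhere.
\end{enumerate}
\end{proptwo}

Assertion (iii) contains the two positive results of \cite{W}, without the unitarity hypothesis and over any global field. It also covers every reductive group that is split, or split by a cyclic extension, whatever $\theta$ may be.

For $\theta=1$, Langlands and Shelstad \cite[1.2]{LS} use a coarser equivalence, in which the semisimple element $s$ is taken modulo $Z(\hat G)Z(\hat G')^{\Gamma_F,\circ}$. We call it \emph{weak equivalence}. For elliptic data it is the same as equivalence. But an elliptic datum need not be elliptic at a given place, and weak equivalence at that place does not even say that the two elements $s$ are conjugate modulo the centre.

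\begin{propthree}
For $\theta=1$, Proposition 1 and the table remain true with weak equivalence in place of equivalence, both locally and globally. In particular, two elliptic data that are weakly equivalent on a set of places of upper density greater than $1-1/(4d)$ are equivalent.
\end{propthree}

We do not determine the best constant in Proposition 1 when $d$ is not a power of $2$, and we study weak equivalence only for $\theta=1$.

The proofs in \cite{LW,W} go through a classification of the data by affine Dynkin diagrams. For Propositions 1 and 2 we use instead the stabilizer $S$ of $Z(\hat G)\tilde s$ in $\hat G$. By Steinberg's connectedness theorem, $S/\hat G'$ is abelian and its Galois action does not depend on $\cG'$. By a theorem of Rajan, a datum can be twisted by any cocycle with values in this group. We are thus led to abelian cohomology. There, the use of cyclic Sylow subgroups and of the augmentation ideal is classical, cf.\ \cite{Sa} and \cite[III.4.7]{Se}; Hasse principles with exceptional sets of positive density have been studied for other finite modules in \cite{II}. For Proposition 3 we do use the affine diagrams of \cite{LW,W}, together with the elementary conjugations of parabolic subgroups due to Howlett and Deodhar \cite{H,D}.

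There are four sections. The first proves parts (i) and (ii) of Proposition 2, the second Proposition 1, the third the rest of Proposition 2, and the fourth Proposition 3.

\section{Locally equivalent endoscopic data}

\subsection{The result}\label{result1}
Fix a separable closure of $F$, with Galois group $\Gamma_F$ and Weil group $W_F$. For each place $v$ fix a decomposition group $\Gamma_v\subset\Gamma_F$ and a compatible homomorphism $W_{F_v}\to W_F$. All cocycles are continuous.

The Galois action $\sigma\mapsto\sigma_G$ on $\hat G$ commutes with $\theta$, and both preserve a pinning, whose Borel pair we denote by $(\hat B,\hat T)$. As in \cite{MW}, $\theta$ has finite order. Conversely, any such pair of actions comes from a twisted space under a quasi-split group. Put $Z=Z(\hat G)$ and ${}^LG=\hat G\rtimes W_F$. Let $\ker^1(W_F,Z)\subset \HH^1(W_F,Z)$ be the group of classes that are trivial at every place, and fix $\ba\in\HH^1(W_F,Z)/\ker^1(W_F,Z)$.

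We recall the definitions of \cite[I.1.5, VI.3.1]{MW}, which make sense in any characteristic. An \emph{endoscopic datum} is a triple $\bG'=(G',\cG',\tilde s)$ as follows.
\begin{itemize}[leftmargin=17pt]
\item $\tilde s\in\hat G\theta$ is semisimple. We put $\hat G'=Z_{\hat G}(\tilde s)^\circ$.
\item $\cG'$ is a closed subgroup of ${}^LG$ with $\cG'\cap\hat G=\hat G'$, and $\cG'\to W_F$ has a continuous homomorphic section.
\item There is a cocycle $a:W_F\to Z$ in the class $\ba$ such that $\tilde s(g,w)\tilde s^{-1}=(a(w)g,w)$ for all $(g,w)\in\cG'$.
\item $G'$ is the quasi-split group dual to $\hat G'$ with the outer action defined by $\cG'$.
\end{itemize}
The datum is \emph{elliptic} if $Z(\hat G')^{\Gamma_F,\circ}\subset Z$. An \emph{equivalence} between $\bG'_1$ and $\bG'_2$ is an $x\in\hat G$ with $x\cG'_1x^{-1}=\cG'_2$ and $x\tilde s_1x^{-1}\in Z\tilde s_2$. The localization $\bG'_v$ is obtained by pulling back to $W_{F_v}$, and local equivalence is defined in the same way.

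Let $\pi:\Gsc\to\hat G$ be the simply connected cover of the derived group of $\hat G$, and $C$ its centre. For $i\in I$, let $\hat G_i$ be the product of the simple factors of $\Gsc$ in the orbit $i$, and $C_i$ its centre. A subgroup $D\subset C$ is \emph{admissible} if it is stable under $\Gamma_F$ and
$$D=\prod_{i\in I}D_i,\qquad (1-\theta)C_i\subset D_i\subset C_i .$$
Here $(1-\theta)(c)=c\,\theta(c)^{-1}$. For such a $D$ put
$$B_D=\bigl(Z/Z^{\theta,\circ}\times D\bigr)\big/\bigl\{(\pi(c)^{-1},(1-\theta)(c)):c\in C\bigr\},$$
with the Galois action induced by $\sigma\mapsto\sigma_G$. There is an exact sequence
$$1\to Z_*\to B_D\to D/(1-\theta)C\to1,\qquad Z_*=Z/Z^{\theta,\circ}\pi(C^\theta).\leqno(1)$$
Note that $Z_*=1$ if $\theta=1$ or if $Z=1$. The formula $\partial(z,c)=(1-\theta)(z)\,\pi(c)$ defines an equivariant homomorphism $\partial:B_D\to Z$. For a non-empty set $V$ of places, put
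$$\cK_V(D)=\bigl\{\beta\in\HH^1(W_F,B_D):\ \beta_v=0\text{ for all }v\in V,\ \ \partial\beta\in\ker^1(W_F,Z)\bigr\}.$$

\begin{prop}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=24pt]
\item Let $\bG'=(G',\cG',\tilde s)$ be an endoscopic datum of $(G,\tilde G,\ba)$, and let $D=D(\tilde s)$ be the admissible subgroup defined in \ref{stab}. The equivalence classes of data of $(G,\tilde G,\ba)$ that are $V$-equivalent to $\bG'$ are in bijection with $\cK_V(D)$.
\item Every admissible subgroup is attached in this way to a datum of $(G,\tilde G,1)$.
\end{enumerate}
\end{prop}

Parts (i) and (ii) of Proposition 2 follow at once.

\subsection{The stabilizer of $Z\tilde s$}\label{stab}
Let $\tilde s\in\hat G\theta$ be semisimple. Write $\tau$ for the automorphism $\Int_{\tilde s}$ of $\hat G$ and for its lift to $\Gsc$. Put
$$S=\{x\in\hat G:x\tau(x)^{-1}\in Z\},\qquad S_{\rm sc}=\{y\in\Gsc:y\tau(y)^{-1}\in C\}.$$
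Thus $S$ is the set of $x$ with $x\tilde sx^{-1}\in Z\tilde s$, and it normalizes $\hat G'$. Since $C$ is central, the map $\kappa(y)=y\tau(y)^{-1}$ is a homomorphism $S_{\rm sc}\to C$. Let $D=D(\tilde s)$ be its image. It contains $\kappa(C)=(1-\theta)C$. It is a product of subgroups of the $C_i$, because $\tau$ preserves each $\hat G_i$.

\begin{lem}
The map $z\pi(y)\mapsto(z,\kappa(y))$, for $z\in Z$ and $y\in S_{\rm sc}$, induces an isomorphism $S/\hat G'\simeq B_D$. It identifies $\partial$ with $x\mapsto x\tau(x)^{-1}$. If $\tilde s$ belongs to a datum $(G',\cG',\tilde s)$, then $D$ is admissible, and conjugation by $(g,w)\in\cG'$ acts on $B_D$ as $w_G$.
\end{lem}

\begin{proof}
The kernel of $\kappa$ is the group of fixed points of a semisimple automorphism of a simply connected group. It is therefore connected \cite[8.1]{St}. Hence $\hat G'=Z^{\theta,\circ}\pi(\ker\kappa)$, since both sides are connected and have the same Lie algebra.

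We have $\hat G=Z\pi(\Gsc)$ and $\pi^{-1}(Z)=C$. So the product map $Z\times S_{\rm sc}\to S$ is surjective, with kernel $\{(\pi(c)^{-1},c):c\in C\}$. The inverse image of $\hat G'$ is generated by this kernel and by $Z^{\theta,\circ}\times\ker\kappa$. This gives the isomorphism, and the formula for $\partial$ is immediate.

Let $h=(g,w)\in\cG'$. As $\tilde sh\tilde s^{-1}\in Zh$, the automorphism $\Int_h$ commutes with $\tau$ on $\hat G$, and so on $\Gsc$. It acts on $Z$ and on $C$ by $w_G$. Hence it preserves $S_{\rm sc}$, and $\kappa\circ\Int_h=w_G\circ\kappa$. The last assertion follows.
\end{proof}

\subsection{Twisting by a cocycle}\label{twist}
We first observe that the splitting condition in the definition of a datum is automatic.
\begin{enumerate}[leftmargin=20pt]
\item[(1)] Let $\mathcal H$ be a closed subgroup of ${}^LG$ that maps onto $W_F$ and satisfies $\mathcal H\cap\hat G=\hat G'$. Suppose that the outer action of $W_F$ on $\hat G'$ factors through a finite Galois group. Then $\mathcal H\to W_F$ has a continuous homomorphic section.
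\end{enumerate}
We use Rajan's theorem \cite[Theorem 2]{R}: if $W_F$ acts algebraically on a complex torus through a finite Galois group, the second measurable cohomology group of $W_F$ with values in this torus vanishes. By \cite{M}, this means that every extension of topological groups of $W_F$ by the torus, inducing the given action, splits. Now the normalizer in $\mathcal H$ of a Borel pair $(\hat B',\hat T')$ of $\hat G'$ is a closed subgroup of $\mathcal H$, and is such an extension of $W_F$ by $\hat T'$. This proves (1).

Fix a datum $\bG'=(G',\cG',\tilde s)$, with cocycle $a$ and a section $h:W_F\to\cG'$. Identify $S/\hat G'$ with $B_D$. For a cocycle $b:W_F\to B_D$, put
$$\cG'_b=\{xh(w):w\in W_F,\ x\in S,\ x\hat G'=b(w)\}.$$
By the lemma of \ref{stab}, this is a subgroup of ${}^LG$. It is closed, it maps onto $W_F$, and it meets $\hat G$ in $\hat G'$. The outer action of $S$ on $\hat G'$ factors through the finite group $B_D/Z_*$, so (1) applies. Moreover
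$$\tilde s\,xh(w)\,\tilde s^{-1}=\partial(b(w))^{-1}a(w)\,xh(w).$$
So $\cG'_b$ and $\tilde s$ define a datum $\bG'_b$ of $(G,\tilde G,\ba)$ if and only if the class of $\partial b$ lies in $\ker^1(W_F,Z)$.

Every datum $(G'',\cG'',\tilde s)$ with the same $\tilde s$ is of this form. Indeed, let $h''$ be a section of $\cG''$ and $a''$ its cocycle. Then $x(w)=h''(w)h(w)^{-1}$ satisfies $\tau(x(w))=a''(w)a(w)^{-1}x(w)$, so it lies in $S$. Its image $b$ in $B_D$ is a cocycle, and $\cG''=\cG'_b$.

An equivalence between two data with the same $\tilde s$ belongs to $S$. For $y\in S$ with image $\bar y\in B_D$, we have $y\cG'_by^{-1}=\cG'_{b'}$ with $b'(w)=\bar y\,b(w)\,w_G(\bar y)^{-1}$. The same holds locally. Therefore:
\begin{enumerate}[leftmargin=20pt]
\item[(2)] $\bG'_b$ and $\bG'_{b'}$ are equivalent, resp.\ equivalent at $v$, if and only if $b$ and $b'$ are cohomologous on $W_F$, resp.\ on $W_{F_v}$.
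\end{enumerate}
Finally, let $\bG''$ be $V$-equivalent to $\bG'$. As $V\neq\emptyset$, its semisimple element is conjugate to an element of $Z\tilde s$. So $\bG''$ is equivalent to a datum whose semisimple element is $\tilde s$. Hence $b\mapsto\bG'_b$ induces the bijection in part (i) of the proposition of \ref{result1}.

\subsection{Construction of data with prescribed subgroup}\label{realize}
Let $D$ be admissible. Let $\hat T_{\rm sc}=\pi^{-1}(\hat T)$, and let $W$ be the Weyl group. The map $t\mapsto t\theta$ induces a bijection from the orbits of $W^\theta$ in $\hat T_{\rm sc}/(1-\theta)\hat T_{\rm sc}$ to the semisimple $\Gsc$-conjugacy classes in $\Gsc\theta$ \cite[Lemma 3.2.A]{KS}.

For each orbit $o$ of $\theta$ on the fundamental weights, let $\varpi_o$ be the sum of its elements. The $\varpi_o$ form a basis of the character group $X^*(\hat T_{\rm sc})^\theta$ of the quotient torus. The functions
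$$f_o(t)=\sum_{\lambda\in W^\theta\varpi_o}\lambda(t)$$
freely generate its algebra of $W^\theta$-invariant regular functions, cf.\ \cite{Sp}. Indeed, the orbit sums of the dominant weights $\sum n_o\varpi_o$ form a basis of this algebra, and $\prod f_o^{n_o}$ is the orbit sum of $\sum n_o\varpi_o$ plus a combination of orbit sums of smaller dominant weights. Thus the $f_o$ identify the set of semisimple classes with an affine space. The Galois group permutes the coordinates, and $f_o(ct)=\varpi_o(c)f_o(t)$ for $c\in C$.

Let $\mathcal O$ be the set of $o$ such that $\varpi_o$ is trivial on $D$. Choose $t$ with $f_o(t)=1$ for $o\in\mathcal O$ and $f_o(t)=0$ otherwise. Put $\tilde s=\pi(t)\theta$. Let us show that
$$D(\tilde s)=D.\leqno(1)$$
By definition, $D(\tilde s)$ is the set of $c\in C$ such that $ct\theta$ is conjugate to $t\theta$. It is therefore the common kernel in $C$ of the $\varpi_o$ for $o\in\mathcal O$, and it contains $D$. Let $\chi$ be a non-trivial character of some $C_i/D_i$. It is $\theta$-invariant, so it is non-trivial on the centre of each simple factor of $\hat G_i$. On each of these centres it is the restriction of a unique minuscule fundamental weight \cite[VIII.7.3]{Bou}. By uniqueness, these weights form one orbit $o$ of $\theta$. Then $o\in\mathcal O$, and $\varpi_o$ restricts to the character of $C$ defined by $\chi$. These characters separate the points of $C/D$, which proves (1).

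The set $\mathcal O$ is Galois stable, hence so is the class of $t\theta$. Put
$$\cG'=\{(z\pi(g),w):z\in Z^{\theta,\circ},\ g\in\Gsc,\ w\in W_F,\ g\,w_G(t)\theta\,g^{-1}=t\theta\}.$$
This group centralizes $\tilde s$ and maps onto $W_F$. It meets $\hat G$ in $\hat G'$, by the proof in \ref{stab}. Also
$$\cG'\supset\{1\}\times W_E.\leqno(2)$$
So $\cG'$ is a finite union of cosets of $\hat G'\times W_E$, and \ref{twist}.(1) applies. We obtain a datum of $(G,\tilde G,1)$. This completes the proof of the proposition of \ref{result1}.

\section{Equivalence on a set of places of large density}

\subsection{Hypotheses and definitions}\label{defs}
For a finite place $v$ let $q_v$ be the order of the residue field. Summing over finite places, put
$$\dens(V)=\limsup_{t\to1^+}\ \Bigl(\sum_{v\in V}q_v^{-t}\Bigr)\Big/\log\frac1{t-1}.$$
For a finite separable extension $K/F$, let $V_K$ be the set of places of $K$ above $V$. We have $\sum_{w\mid v}q_w^{-t}\leq[K:F]q_v^{-t}$. Applying this to the complement of $V$ gives
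$$1-\dens(V_K)\leq[K:F]\,(1-\dens(V)).\leqno(1)$$

For $i\in I$, let $\Gamma_{F_i}$ be the stabilizer of $i$ in $\Gamma_F$, so that $[F_i:F]\leq d$. Consider the $\Gamma_{F_i}$-module
$$\Omega_i=C_i/(1-\theta)C_i.$$
From now on we usually write finite modules additively. Their $\HH^1$ is the same for the Weil group and for the Galois group.

Write $\hat G_i=\hat H^n$ with $\hat H$ simple and $\theta(h_1,\ldots,h_n)=(\theta_1(h_n),h_1,\ldots,h_{n-1})$. Here $\theta_1$ belongs to the group $\Aut(\cD)$ of automorphisms of the Dynkin diagram of $\hat H$, which is trivial, of order $2$, or $\mathfrak S_3$. Let $C_H$ be the centre of $\hat H$. A pinned automorphism of $\hat G_i$ commuting with $\theta$ preserves the first factor after multiplication by a power of $\theta$. It is then the diagonal action of an element of $\Aut(\cD)$ commuting with $\theta_1$. A non-trivial element of $\Aut(\cD)$ generates its own centralizer. So there are two cases:
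\begin{enumerate}[leftmargin=20pt]
\item[(2)] if $\theta_1\neq1$, then $\Gamma_{F_i}$ acts on $\hat G_i$ through $\langle\theta\rangle$, hence trivially on $\Omega_i$;
\item[(3)] if $\theta_1=1$, then $\Gamma_{F_i}$ acts through $\langle\theta\rangle\times\Aut(\cD)$, and the sum of the coordinates identifies $\Omega_i$ with $C_H$.
\end{enumerate}
Let $\Lambda_i$ be the image of $\Gamma_{F_i}$ in $\Aut(\Omega_i)$, and $e_i$ its order. Then $e_i\in\{1,2,3,6\}$, and $\Omega_i\simeq(\ZZ/2)^2$ if $3$ divides $e_i$. Put $\delta_i=0$ if $\Omega_i=0$. Otherwise, with $p(m)$ as in the introduction, put
$$
\delta_i=\begin{cases}
1/p&\text{if }e_i=1,\text{ where }p=p(|\Omega_i|),\\
(p+1)/(2p)&\text{if }e_i=2,\text{ where }\Lambda_i=\{1,\iota\}\text{ and }p=p(|(1-\iota)\Omega_i|),\\
3/4&\text{if }e_i=3,\\
5/8&\text{if }e_i=6.
\end{cases}
$$
In all cases $\delta_i\leq3/4$. For $\theta=1$ and $\hat G$ simple, these are the values in the table of the introduction.

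\subsection{The result}\label{result2}
Consider the following hypothesis on $V$:
$$V\neq\emptyset,\quad\text{and}\quad\dens(V_{F_i})>\delta_i\ \text{ for every $i\in I$ with }\Omega_i\neq0.\leqno({\rm H})$$
By \ref{defs}.(1), it holds as soon as $\dens(V)>1-1/(4d)$.

\begin{prop}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=24pt]
\item Assume {\rm(H)}, and let $\bG'_1$, $\bG'_2$ be $V$-equivalent data of $(G,\tilde G,\ba)$. Then the groups $G'_1$ and $G'_2$ are isomorphic. If $Z_*=1$, in particular if $\theta=1$ or if $G$ is semisimple and simply connected, then the data are equivalent.
\item Let $G$ be semisimple and simply connected, and let $i\in I$ satisfy $F_i=F$ and $\Omega_i\neq0$. Then $(G,\tilde G,1)$ has two inequivalent data that are equivalent on a set of places of density $\delta_i$.
\end{enumerate}
\end{prop}

Thus, for $G$ simply connected and $d=1$, the exact threshold is $\max_i\delta_i$.

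\subsection{Counting fixed points}\label{count}

\begin{lem}
Let $A$ be a submodule of $\Omega_i$ and let $\beta\in\HH^1(\Gamma_{F_i},A)$ be non-zero. The set of places of $F_i$ at which $\beta$ vanishes has density at most $\delta_i$. If $A=\Omega_i\neq0$, equality holds for some $\beta$ whose restriction to $\ker(\Gamma_{F_i}\to\Lambda_i)$ is non-zero.
\end{lem}

\begin{proof}
We drop the index $i$. Let $b$ represent $\beta$, and let $\Pi$ be the image of the Galois group in $A\rtimes\Lambda$ under $\sigma\mapsto(b(\sigma),\sigma)$. It acts on $A$ by the affine maps $x\mapsto b(\sigma)+\sigma(x)$. The class $\beta$ vanishes on a subgroup exactly when that subgroup has a fixed point. So $\Pi$ has no fixed point. By Chebotarev's theorem, the density in question is the proportion $f$ of elements of $\Pi$ that have one.

Replacing $\beta$ by a non-zero primary component, we may suppose that $A$ is an $\ell$-group for a prime $\ell$. Put $N=\Pi\cap A$. It is a submodule, $|\Pi|=e|N|$, and the non-zero elements of $N$ have no fixed point.

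If $e=1$, then $\Pi=N\neq0$ and $f=1/|N|\leq1/p$.

Suppose $e=2$, so that $\delta>1/2$. If $N=0$, then $\Pi$ has order $2$ and $f=1/2$. If $\iota$ acts trivially on $A$, then $b$ is a non-zero homomorphism and $f\leq1/2$. In the remaining case $\ell$ divides $|(1-\iota)\Omega|$ and $|N|\geq\ell\geq p$. Hence $f\leq(|N|+1)/(2|N|)\leq\delta$.

Suppose that $3$ divides $e$. Then $A=\Omega=(\ZZ/2)^2$ is irreducible. If $N=0$, then $\Pi\simeq\Lambda$ has a normal subgroup of order $3$. This subgroup has exactly one fixed point in $A$, which is then fixed by $\Pi$, a contradiction. So $N=A$, and $\Pi$ is $\mathfrak A_4$ or $\mathfrak S_4$ acting on four letters. We get $f=9/12$ or $f=15/24$ respectively.

For the equality, choose a submodule $N\subset\Omega$ as follows: of order $p$ if $e=1$; of order $p$ and contained in $(1-\iota)\Omega$ if $e=2$; equal to $\Omega$ otherwise. Over a global field, every finite split embedding problem with abelian kernel has a surjective solution \cite[16.4.5]{FJ}. So there is a cocycle with values in $\Omega$ for which $\Pi=N\rtimes\Lambda$. If $e=2$, every element of $\Pi$ outside $N$ has a fixed point in $\Omega$, because $N\subset(1-\iota)\Omega$. In each case the counts above give $f=\delta$.
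\end{proof}

\begin{proof}[Proof of the proposition of \ref{result2}]
(i) By \ref{twist} we may suppose that $\bG'_2=(\bG'_1)_b$, with the class of $b$ in $\cK_V(D)$. Put $A_i=D_i/(1-\theta)C_i$. The module $D/(1-\theta)C$ is the sum, over representatives $i$ of the Galois orbits in $I$, of the modules induced from the $A_i$. By Shapiro's lemma, the image of $b$ in its cohomology is a family of classes $\beta_i\in\HH^1(\Gamma_{F_i},A_i)$, and $\beta_i$ vanishes on $V_{F_i}$. By (H) and the lemma, all the $\beta_i$ are zero. By \ref{result1}.(1) we may then suppose that $b$ takes its values in $Z_*$. Since $Z$ acts trivially on $\hat G'$, the two outer actions on $\hat G'$ agree, and $G'_1\simeq G'_2$. If $Z_*=1$, then $b$ is trivial.

(ii) Here $Z=1$. Let $\bG'$ be the datum of \ref{realize} for $D=C$. Then $\Omega_i$ is a direct summand of the Galois module $B_C$. Let $b$ be a cocycle with values in $\Omega_i$ that gives equality in the lemma. By \ref{twist}.(2), the data $\bG'$ and $\bG'_b$ have the required properties.
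\end{proof}

\subsection{Elliptic examples}\label{examples}
It remains to prove the last sentence of Proposition 1. Choose linearly independent characters $\chi,\eta_1,\eta_2:\Gamma_F\to\ZZ/2$. Let $G$ be the quasi-split group $SU(4)$ attached to $\chi$. The vertex set $\Da$ of the affine diagram of $\hat G$ is $\ZZ/4$, and $\sigma_G$ acts on it by $x\mapsto(-1)^{\chi(\sigma)}x$. For $j=1,2$, define an action of $\Gamma_F$ on $\Da$ by
$$\rho_j(\sigma)(x)=\begin{cases}2\eta_j(\sigma)+x&\text{if }\chi(\sigma)=0,\\ 2\eta_j(\sigma)+1-x&\text{if }\chi(\sigma)=1.\end{cases}$$
It is transitive, and it differs from $\sigma_G$ by rotations. By \cite[2.1]{LW}, this action and its orbit $\Da$ define an elliptic datum. The two data have the same $s$, with $\hat G'=\hat T$, and $S/\hat T=\ZZ/4$ is the group of rotations. They differ by the cocycle $2(\eta_1+\eta_2)$. This cocycle is non-zero on $\ker\chi$, so the data are inequivalent. At an unramified place with Frobenius $\phi$, its class is non-zero exactly when
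$$\chi(\phi)=0\quad\text{and}\quad\eta_1(\phi)\neq\eta_2(\phi).\leqno(1)$$
These places have density $1/4$.

Let $d$ be a power of $2$. Choose a Galois extension $K/F$ of degree $d$, linearly disjoint from the field cut out by $\chi,\eta_1,\eta_2$. The same construction over $K$ gives two inequivalent elliptic data of $G_K$. By \cite[1.2]{LW} they correspond, compatibly with localization, to inequivalent data of ${\rm Res}_{K/F}(G_K)$. These are elliptic, since their tori are obtained by restriction of scalars. If an unramified place $v$ of $F$ does not split completely in $K$, the places above it have even residue degree, and the three characters are trivial there. So, up to finitely many places, the data are inequivalent at $v$ exactly when $v$ splits completely in $K$ and satisfies (1). These places have density $1/(4d)$. Proposition 1 is proved.

\section{Almost everywhere equivalence, general twisted case}

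\subsection{The result}\label{result3}
For a finite Galois extension $E/F$, let $n_V(E)$ be the greatest common divisor, over $v\in V$, of the number of places of $E$ above $v$. In (i) and (ii) below, $E$ is the extension cut out by the Galois action on $\hat G$.

\begin{prop}
\begin{enumerate}[label={\rm(\roman*)},leftmargin=24pt]
\item If $\dens(V_E)>1/2$, then each $\cK_V(D)$ is a subgroup of the finite group $\HH^1({\rm Gal}(E/F),B_D)$ and is killed by $n_V(E)$.
\item All the groups $\cK_V(D)$ vanish in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item ${\rm Gal}(E/F)$ has cyclic Sylow subgroups and $\dens(V)>1-1/(2[E:F])$;
\item $G$ is absolutely almost simple and $\dens(V)>3/4$;
\item $G$ is adjoint and $\dens(V)=1$.
\end{enumerate}
\item Let $E/F$ be a finite Galois extension and $V$ a non-empty set of places with $n_V(E)>1$. There are a semisimple group $G$ split by $E$, a twisted space $\tilde G$, and two elliptic data of $(G,\tilde G,1)$ that are $V$-equivalent and not equivalent.
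\end{enumerate}
\end{prop}

If a Sylow $p$-subgroup of ${\rm Gal}(E/F)$ is not cyclic and $V$ is the set of unramified finite places, then $p$ divides $n_V(E)$. So this proposition and those of \ref{result1} and \ref{result2} give parts (iii) and (iv) of Proposition 2.

\subsection{Reduction to a finite group}\label{finite}
Let $B$ be a complex diagonalizable group on which $\Lambda={\rm Gal}(E/F)$ acts. Let $\Lambda_v\subset\Lambda$ be the image of $\Gamma_v$. Suppose $\dens(V_E)>1/2$. Let us show that
\begin{enumerate}[leftmargin=20pt]
\item[(1)] a class $\beta\in\HH^1(W_F,B)$ that vanishes on $V$ is inflated from a class in $\HH^1(\Lambda,B)$ that vanishes on $\Lambda_v$ for all $v\in V$.
\end{enumerate}
The restriction of $\beta$ to $W_E$ is a $W_F$-equivariant homomorphism $W_E\to B$. It is therefore trivial on the local Weil group at every place of $V_E$. Composing with an algebraic character of $B$, we get a Hecke character $\psi$ of $E$ with $\psi_w=1$ for all $w\in V_E$. It is unitary, since one of its local components is.

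Suppose $\psi\neq1$. Then $L(t,\psi)$ has no pole at $t=1$. So, summing over the unramified places $w$ with Frobenius $\phi_w$, the sum $\sum{\rm Re}\,\psi(\phi_w)\,q_w^{-t}$ is bounded above as $t\to1^+$. The inequality
$$2\sum_{w\in V_E}q_w^{-t}\leq\sum_w\bigl(1+{\rm Re}\,\psi(\phi_w)\bigr)q_w^{-t}$$
then gives $\dens(V_E)\leq1/2$, a contradiction. Characters separate the points of $B$, so $\beta$ is trivial on $W_E$. Now (1) follows from the inflation-restriction sequences for $F$ and for the $F_v$.

The group $\HH^1(\Lambda,B)$ is finite. By restriction and corestriction, the class in (1) is killed by $[\Lambda:\Lambda_v]$ for each $v\in V$. This proves (i).

In case (ii)(a), \ref{defs}.(1) gives $\dens(V_E)>1/2$. By Chebotarev's theorem, every cyclic subgroup of $\Lambda$ is conjugate to some $\Lambda_v$ with $v\in V$. This applies to the Sylow subgroups, so $n_V(E)=1$.

Consider case (ii)(b). If $\theta=1$, we apply \ref{result2}. If $\theta$ has order $2$, then $[E:F]\leq2$ by \ref{defs}.(2), and (a) applies. If $\theta$ has order $3$, then $C=(\ZZ/2)^2$ is irreducible under $\theta$. Hence $B_D=Z_*=Z$ is trivial or equal to $C$. The Galois module $C$ is the module $\Omega_i$ of the ordinary case, so the lemma of \ref{count} applies.

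\subsection{Adjoint groups}
We prove (ii)(c). Here $\hat G=\Gsc$ and $B_D=D$. By Shapiro's lemma it suffices to show that a class in $\HH^1(\Gamma_{F_i},D_i)$ that vanishes on $V_{F_i}$ is zero. Let $\Lambda$ be the image of $\Gamma_{F_i}$ in $\Aut(\hat G_i)$. By \ref{defs}.(1), \ref{finite}.(1) and Chebotarev's theorem, such a class comes from a class $\beta\in\HH^1(\Lambda,D_i)$ that vanishes on all cyclic subgroups. It is enough to show that $\beta$ vanishes on each non-cyclic Sylow subgroup $P$ of $\Lambda$.

If such a $P$ exists, we are in case \ref{defs}.(3). The group $P$ meets $\Aut(\cD)$ non-trivially, since otherwise it would embed in $\langle\theta\rangle$. Its projection to $\Aut(\cD)$ has prime order. Hence $P=\langle r\rangle\times\langle t\rangle$, where $r\neq1$ is a power of $\theta$ and $t\in\Aut(\cD)$ has order $2$ or $3$. If $t$ has order $3$, then $P$ is a $3$-group and $D_i$ is a $2$-group, so $\HH^1(P,D_i)=0$.

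Suppose that $t$ has order $2$. Then $r$ has even order $m$ and permutes the coordinates of $C_i=C_H^n$ in cycles of length $m$. Either $C_H$ is cyclic and $t$ acts on it by $-1$, in which case we put $u=rt$; or $C_H=(\ZZ/2)^2$, in which case we put $u=r$. In both cases $P=\langle u\rangle\times\langle t\rangle$, and $C_i^u$ consists of the vectors whose coordinates along each cycle of $r$ are $c,-c,\ldots,c,-c$. The coordinates of such a vector have sum zero, and one coordinate in each cycle can be chosen freely. Therefore
$$C_i^u\subset(1-\theta)C_i\subset D_i,\qquad C_i^u\cap(1-t)C_i=(1-t)C_i^u.\leqno(1)$$
Since $\beta$ vanishes on $\langle u\rangle$, we may represent it on $P$ by a cocycle $b$ with $b(u)=0$. As $u$ and $t$ commute, $b(t)$ is fixed by $u$. As $\beta$ vanishes on $\langle t\rangle$, $b(t)$ lies in $(1-t)D_i$. By (1), $b(t)=(1-t)x$ for some $x\in D_i$ fixed by $u$. So $b(g)=(1-g)x$ for all $g\in P$, as required.

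\subsection{Construction of counterexamples}
We prove (iii). Put $\Lambda={\rm Gal}(E/F)$ and $n=|\Lambda|$, and let $p$ be a prime dividing $n_V(E)$. Let $M$ be the kernel of the augmentation $(\ZZ/n)[\Lambda]\to\ZZ/n$. For every subgroup $\Lambda'$ of $\Lambda$, the connecting map identifies $\HH^1(\Lambda',M)$ with $\ZZ/|\Lambda'|$, and restriction corresponds to reduction. So $n/p$ defines a class $\gamma\in\HH^1(\Lambda,M)$ of order $p$. It vanishes on $\Lambda_v$ for $v\in V$, because $|\Lambda_v|$ divides $n/p$.

The module $M$ is a quotient of $(\ZZ/n)[\Lambda]^k$ for some $k$. The latter is the centre of a product of $nk$ copies of $SL(n,\mathbb C)$ permuted freely by $\Lambda$. Dividing by the kernel, we obtain a semisimple group $\hat L$ with centre $M$ and a pinned action of $\Lambda$. Put
$$\hat G=\hat L^p/M,$$
with $M$ embedded diagonally, and let $\theta$ permute the $p$ factors cyclically. This defines $G$ and $\tilde G$.

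Take $\tilde s=\theta$ and $\cG'=\hat G'\rtimes W_F$. Here $\hat G'$ is the diagonal copy of the adjoint group $\hat L/M$. An element of $\hat G$ lies in $S$ exactly when its image in $(\hat L/M)^p$ is diagonal. So $S=Z\times\hat G'$, and
$$B_D=Z=M^p/M,\qquad\partial=1-\theta.$$
The diagonal is a direct summand of $M^p$, so $\HH^1(\Lambda,Z)$ is the quotient of $\HH^1(\Lambda,M)^p$ by its diagonal. The class of $(0,\gamma,2\gamma,\ldots,(p-1)\gamma)$ is non-zero, is fixed by $\theta$, and vanishes on $V$. Its inflation is thus a non-zero element of $\cK_V(D)$. The two data given by \ref{twist} are elliptic because $\hat G'$ is semisimple. This completes the proof of the proposition of \ref{result3}, and of Proposition 2.

\section{The equivalence of Langlands and Shelstad}

\subsection{The result}\label{result4}
In this section $\theta=1$, and we write $s$ for $\tilde s$. Two data are \emph{weakly equivalent} if there is an $x\in\hat G$ with
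$$x\cG'_1x^{-1}=\cG'_2,\qquad xs_1x^{-1}\in Z\cdot Z(\hat G'_2)^{\Gamma_F,\circ}\,s_2 .$$
At a place $v$ one uses $\Gamma_v$ instead of $\Gamma_F$.

\begin{prop}
Assume hypothesis {\rm(H)} of \ref{result2}. Two endoscopic data of $(G,\ba)$ that are weakly equivalent at every $v\in V$ are weakly equivalent.
\end{prop}

The earlier examples show that the constants are still optimal. Those of \ref{examples} are elliptic, hence not weakly equivalent. For $G$ simply connected and absolutely almost simple, consider the data $\bG'$ and $\bG'_b$ of \ref{count}. The group $\Aut(\cD)$ acts faithfully on $C$, so $b$ is non-trivial on $W_E$. By \ref{realize}.(2), $\cG'$ contains $\{1\}\times W_E$ and $\cG'_b$ does not. Since $W_E$ centralizes $\hat G$, the two groups are not conjugate. Thus Proposition 3 follows from the proposition above.

\subsection{Translation to the affine diagram}\label{alcove}
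The centre $Z$ lies in $\hat G'$, and $Z(\hat G')^{\Gamma,\circ}$ maps onto $Z(\hat G'/Z)^{\Gamma,\circ}$ for $\Gamma=\Gamma_F$ or $\Gamma_v$. So weak equivalence, local or global, can be tested modulo $Z$. We may and do suppose that $\hat G$ is adjoint.

Then $s$ lies in the diagonalizable group $Z(\hat G')^{\Gamma_F}$. Torsion points are Zariski dense in the component of $s$, and the condition $Z_{\hat G}(s)^\circ=\hat G'$ is open there. So we may suppose that $s$ has finite order. This changes neither the global nor the local weak classes.

Put $\mathfrak t=X_*(\hat T)\otimes\mathbb R$, and ${\bf e}(x)=\exp(2\pi\sqrt{-1}\,x)\in\hat T$ for $x\in\mathfrak t$. Let $\Da$ be the set of simple affine roots, viewed as affine functions on $\mathfrak t$, and $\cD_{\rm a}$ its diagram. We identify $\Aut(\cD_{\rm a})$ with a group of affine transformations of $\mathfrak t$ preserving the fundamental alcove. We have \cite[VI.2.3, VI.4.3]{Bou}
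$$\widetilde W:=X_*(\hat T)\rtimes W=W_{\rm a}\rtimes\Omega,\qquad\Aut(\cD_{\rm a})=\Omega\rtimes\Aut(\cD).$$
Here $W_{\rm a}$ is the affine Weyl group, $\cD$ is the Dynkin diagram of $\hat G$, and $\Omega\simeq C$ as a Galois module.

We encode a datum as in \cite{LW,W}. After conjugation, $s={\bf e}(x)$ with $x$ in the closed fundamental alcove. Let $J$ be the set of elements of $\Da$ that vanish at $x$. It contains no whole component of $\Da$. The linear parts of its elements form a basis of the roots of $\hat G'$, and so define a Borel subgroup $\hat B'\supset\hat T$. The elements of $\cG'$ that normalize $(\hat B',\hat T)$ define an action $\sigma\mapsto\sigma_{G'}\in W\sigma_G$ on $\hat T$ fixing $s$. Together with $\hat G'$, this action determines $\cG'$.

Let $\rho(\sigma)\in\widetilde W\sigma_G$ be the affine map with linear part $\sigma_{G'}$ that fixes $x$. It permutes $J$. It therefore preserves the fundamental alcove, which is the only alcove that has $x$ in its closure and on which $J$ is positive. So $\rho:\Gamma_F\to\Aut(\cD_{\rm a})$ is a homomorphism, and $\rho(\sigma)\in\Omega\sigma_G$.

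Given two data, attach $(x_1,J_1,\rho_1)$ and $(x_2,J_2,\rho_2)$ to them. Put
$$X=\{u\in\widetilde W:u(J_1)=J_2\},$$
and let $\sigma\in\Gamma_F$ act on $X$ by $u\mapsto\rho_2(\sigma)u\rho_1(\sigma)^{-1}$.

\begin{lem}
The data are weakly equivalent, resp.\ weakly equivalent at $v$, if and only if $\Gamma_F$, resp.\ $\Gamma_v$, has a fixed point in $X$.
\end{lem}

\begin{proof}
Let $\Gamma$ be $\Gamma_F$ or $\Gamma_v$. Let $L$ be the affine subspace of $\mathfrak t$ formed by the points killed by $J_2$ and fixed by $\rho_2(\Gamma)$. It contains $x_2$, and its direction is $X_*(Z(\hat G'_2)^{\Gamma,\circ})\otimes\mathbb R$.

Let $u\in X^\Gamma$, and let $g\in N_{\hat G}(\hat T)$ represent its linear part. Then $g$ carries $\hat G'_1$ to $\hat G'_2$, and $\sigma_{G'_1}$ to $\sigma_{G'_2}$ for $\sigma\in\Gamma$. Also $u(x_1)\in L$, so $gs_1g^{-1}\in Z(\hat G'_2)^{\Gamma,\circ}s_2$. Thus $g$ is a weak equivalence.

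Conversely, let $g$ be a weak equivalence. Multiplying it on the left by an element of $\hat G'_2$, we may suppose that it carries $(\hat B'_1,\hat T)$ to $(\hat B'_2,\hat T)$. Its image $w\in W$ then matches the two bases and intertwines the two actions of $\Gamma$. The element $w(s_1)s_2^{-1}$ of $Z(\hat G'_2)^{\Gamma,\circ}$ has finite order, so $w(s_1)={\bf e}(y)$ with $y\in L$. Let $u\in\widetilde W$ have linear part $w$ and send $x_1$ to $y$. The sets $u(J_1)$ and $J_2$ have the same linear parts and vanish at $y$, so they are equal. For $\sigma\in\Gamma$, the maps $u\rho_1(\sigma)u^{-1}$ and $\rho_2(\sigma)$ have the same linear part and fix $y$, so they are equal too.
\end{proof}

\subsection{A lemma on subdiagrams}\label{subdiagrams}

\begin{lem}
Suppose $\hat G$ simple. Let $P$ be a subgroup of $\Aut(\cD_{\rm a})$. There is a subset $P^*$ of $P$, equal to $P$ or to the complement of a subgroup of index $2$, with the following property. Let $J_1,J_2$ be proper $P$-stable subsets of $\Da$. If $u(J_1)=J_2$ for some $u\in\widetilde W$ commuting with some $g\in P^*$, then $u'(J_1)=J_2$ for some $u'\in\widetilde W$ commuting with all of $P$.
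\end{lem}

\begin{proof}
Let $J\subset K$ be proper $P$-stable subsets of $\Da$. Let $w_J$ and $w_K$ be the longest elements of the finite reflection groups they generate. Then $w_Kw_J$ commutes with $P$, and it sends $J$ to the image of $J$ under the opposition involution of $K$. We call this a \emph{move}. Write $w\in W$ for the linear part of $u$. It carries the root system generated by $J_1$ to the one generated by $J_2$, and it commutes with the linear part of $g$.

\smallskip
{\bf Case 1}: type $\mathsf A_{n-1}$, $n\geq3$. View $\cD_{\rm a}$ as a circle of length $n$, with $\Omega$ as its group of rotations. For a proper subset $J$, the vertices outside $J$ cut the circle into open arcs, which we call blocks. Identify the $n$ edges with the $n$ coordinates of the root system. The blocks then give the partition of the coordinates defined by the roots generated by $J$. The linear part of $g$ is, up to sign, the permutation of the edges induced by $g$. So the existence of $w$ shows:
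\begin{enumerate}[leftmargin=20pt]
\item[(1)] for each length, $J_1$ and $J_2$ have the same number of blocks, and the same number of $g$-stable blocks.
\end{enumerate}
Suppose that two consecutive blocks are separated by a vertex $\alpha$, and that their other endpoints are not in $P\alpha$. Then the move attached to $K=J\cup P\alpha$ exchanges these two blocks, and likewise their translates under $P$.

If $P$ consists of $m$ rotations, take $P^*=P$. The sequence of block lengths of a $P$-stable set is a word repeated $m$ times. Moves permute the letters of this word arbitrarily, and all rotations commute with $P$. So (1) gives the result.

Otherwise $P$ is dihedral of order $2m$, with $m\geq1$. Let $P^*$ be its set of reflections. The $2m$ points of the circle fixed by these reflections belong alternately to two orbits $Py$ and $Py'$, where the arc $[y,y']$ is a fundamental domain. The vertices outside $J$ divide this arc into pieces of lengths
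$$a/2,\ b_1,\ldots,b_k,\ c/2,$$
where $k\geq0$, and $a=0$, resp.\ $c=0$, if $y$, resp.\ $y'$, is a vertex outside $J$. Ignoring length zero, there are $m$ blocks of length $a$, $m$ of length $c$, and $2m$ for each $b_j$. Moves permute the $b_j$ arbitrarily. By (1), it is enough to arrange that the pairs $(a_1,c_1)$ and $(a_2,c_2)$ attached to $J_1$ and $J_2$ are equal. Note that a block is $g$-stable exactly when it contains one of the two fixed points of $g$.

If $m$ is even, these two points lie in the same orbit, say $Py$. Then (1) gives $a_1=a_2$. After removing $m$ blocks of length $a$, we recover $c$ as the only length whose multiplicity is not divisible by $2m$, or as $0$ if there is none. So $c_1=c_2$.

If $m$ is odd, there is one fixed point in each orbit. So $(a_2,c_2)$ is $(a_1,c_1)$ or $(c_1,a_1)$. Consider the second possibility. The integer $a$ is even exactly when $y$ is a vertex, so $a_1\equiv a_2=c_1$ modulo $2$. Hence $n=m(a_1+c_1+2\sum b_j)$ is even. The half-turn then belongs to $\Omega$, commutes with $P$, and exchanges $Py$ and $Py'$. Applying it to $J_1$, we are reduced to the first possibility.

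\smallskip
{\bf Case 2}: type $\mathsf D_n$, $n\geq4$, with $P$ a non-cyclic $2$-group. Use the usual coordinates, so that $\alpha_0=1-\varepsilon_1-\varepsilon_2$, $\alpha_j=\varepsilon_j-\varepsilon_{j+1}$ for $1\leq j<n$, and $\alpha_n=\varepsilon_{n-1}+\varepsilon_n$. Let $r$ exchange $\alpha_0$ and $\alpha_1$, and let $r'$ exchange $\alpha_{n-1}$ and $\alpha_n$. The group $P$ lies in the dihedral group of order $8$ generated by $r$, $r'$ and $\alpha_j\mapsto\alpha_{n-j}$; for $n=4$ we choose the numbering so that this holds. Being non-cyclic, $P$ contains $rr'$. So a $P$-stable set $J$ is a union of some of the $n-1$ sets
$$\{\alpha_0,\alpha_1\},\ \{\alpha_2\},\ \ldots,\ \{\alpha_{n-2}\},\ \{\alpha_{n-1},\alpha_n\}.$$
Place the $j$-th set between $j$ and $j+1$. The sets not contained in $J$ cut $\{1,\ldots,n\}$ into intervals of positive lengths $a,b_1,\ldots,b_k,c$, with $k\geq0$. In the corresponding coordinates, $J$ generates the root system $\mathsf D_a\times\prod\mathsf A_{b_j-1}\times\mathsf D_c$, where $\mathsf D_1$ and $\mathsf A_0$ are empty. Two distinct indices $j,j'$ lie in the same end interval exactly when both $\varepsilon_j\pm\varepsilon_{j'}$ belong to this system. As $w$ is a signed permutation, $J_1$ and $J_2$ have the same unordered pair $\{a,c\}$, and then the same $b_j$ up to order.

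If some element of $P$ reverses the chain, take $P^*=P$. The sequence of lengths is then a palindrome. Its middle term, if there is one, is the only value of odd multiplicity among the $b_j$. Moves permute the $b_j$ of the left half arbitrarily, so they lead from $J_1$ to $J_2$.

Otherwise $P=\langle r,r'\rangle$. Take $P^*=\{r,r'\}$, and suppose for instance that $g=r$. Its linear part is the change of sign of $\varepsilon_1$. So $w(\varepsilon_1)=\pm\varepsilon_1$, whence $a_1=a_2$ and $c_1=c_2$. Moves permute the $b_j$ arbitrarily, and we conclude.

\smallskip
{\bf Case 3}: type $\mathsf D_4$ or $\mathsf E_6$, with $3$ dividing $|P|$. Take $P^*=P$. An element of order $3$ has three orbits in $\Da$. The non-empty proper unions of these orbits have the following types:
$$\begin{array}{ll}
\mathsf A_1,\ \mathsf A_1,\ 3\mathsf A_1,\ \mathsf A_2,\ 4\mathsf A_1,\ \mathsf D_4&\text{in type }\mathsf D_4,\\
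3\mathsf A_1,\ 3\mathsf A_1,\ \mathsf A_1,\ 3\mathsf A_2,\ 4\mathsf A_1,\ \mathsf D_4&\text{in type }\mathsf E_6.
\end{array}$$
The sets $J_1$ and $J_2$ have the same type. If they are distinct, they are the first two of the list. Then $K=J_1\cup J_2$ has type $\mathsf A_2$ or $3\mathsf A_2$, and the move attached to $K$ exchanges them.

\smallskip
{\bf Case 4}: in all the remaining cases $P$ is cyclic of order $1$, $2$ or $4$. Take for $P^*$ its set of generators, and $u'=u$.
\end{proof}

\subsection{End of the proof}
We prove the proposition of \ref{result4}. The set $X$ of \ref{alcove} is a product $\prod_{i\in I}X_i$ over the simple factors of $\hat G$, and $\sigma\in\Gamma_F$ carries $X_i$ to $X_{\sigma(i)}$. So $\Gamma_F$ has a fixed point in $X$ if and only if each $\Gamma_{F_i}$ has one in $X_i$. For $v\in V$, every conjugate of $\Gamma_v$ has a fixed point in $X$. Hence the decomposition group of each place in $V_{F_i}$ has a fixed point in $X_i$. Replacing $F$ by $F_i$, we may suppose that $\hat G$ is simple, and we drop the index $i$.

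The map $\sigma\mapsto\rho_2(\sigma)\rho_1(\sigma)^{-1}$ is a cocycle with values in $\Omega$. Projecting a point of $X^{\Gamma_v}$ to $\widetilde W/W_{\rm a}=\Omega$, we see that it is a coboundary at each $v\in V$. By (H) and the lemma of \ref{count}, it is a coboundary. So $\rho_2=\omega\rho_1\omega^{-1}$ for some $\omega\in\Omega$. Replacing $(J_1,\rho_1)$ by $(\omega(J_1),\omega\rho_1\omega^{-1})$ replaces $X$ by an isomorphic $\Gamma_F$-set. We may therefore suppose that $\rho_1=\rho_2=\rho$.

Apply the lemma of \ref{subdiagrams} to $P=\rho(\Gamma_F)$. If $P^*=P$, take $g=1$; the hypothesis of that lemma holds because $V\neq\emptyset$ implies $X\neq\emptyset$. If $P^*\neq P$, then $|P|$ is even. Since $\Aut(\cD)$ acts faithfully on $\Omega$, the order of $P$ divides $e|\Omega|$. So $e>1$ or $|\Omega|$ is even, and in either case $\delta\geq1/2$. By (H) and Chebotarev's theorem, there is a place $v\in V$ such that $\rho(\Gamma_v)$ contains an element $g\in P^*$, and this $g$ has a fixed point in $X$.

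In both cases the lemma provides a fixed point of $\Gamma_F$ in $X$. By \ref{alcove}, the two data are weakly equivalent. This proves Proposition 3.

\end{document}
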